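# A short proof of the Hu–Tang theorem on obliquely reflected BSDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the existence, uniqueness and representation theorem of Hu and Tang for the reflected BSDE of optimal switching, under their original hypotheses. For existence we use Lipschitz BSDEs whose solutions never leave the domain. The bound on the reflection term and the minimality condition then follow from pointwise inequalities. For uniqueness we apply Tanaka's formula to the largest component of the difference of two solutions, with no use of switching strategies. The only result on BSDEs that we quote is the Pardoux–Peng theorem.

## 1. Introduction

### The theorem

Let $W$ be a $d$-dimensional Brownian motion on $[0,T]$ with its augmented filtration. Let $S^2$ be the space of adapted càdlàg processes with $E\sup_t|X(t)|^2<\infty$. Let $M^2$ be the Hilbert space of predictable processes with $\|X\|^2=E\int_0^T|X|^2dt<\infty$. Indices $i,j,l$ range over $\Lambda=\{1,\dots,m\}$, where $m\ge2$.

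The data are predictable generators $\psi_i(t,y,z)$, with $y\in\mathbb R$ and $z\in\mathbb R^d$, and real switching costs $k_{ij}$. We usually omit the argument $t$. The hypotheses are:

- **(H1)** $\psi_i(\cdot,0,0)\in M^2$, and $|\psi_i(y,z)-\psi_i(y',z')|\le L(|y-y'|+|z-z'|)$ for a constant $L>0$.
- **(H2)** $k_{ij}\ge0$ and $k_{ij}+k_{jl}\ge k_{il}$ for all $i,j,l$.
- **(H3)** $k_{ij}+k_{jl}>k_{il}$ whenever $i\ne j$ and $j\ne l$.

For $y\in\mathbb R^m$, define the *gaps* and the domain by
$$
g_{ij}(y)=y_j+k_{ij}-y_i,\qquad g_i(y)=\min_{j\ne i}g_{ij}(y),\qquad D=\{y: g_{ij}(y)\ge0\text{ for all }i,j\}.
$$

Let $\xi\in L^2(\mathcal F_T)$ take values in $D$. A *solution* is a triple $(Y,Z,K)\in S^2\times M^2\times S^2$ such that $Y$ and $K$ are continuous, each $K_i$ is nondecreasing with $K_i(0)=0$, and, for all $i$ and $t$,
$$
Y_i(t)=\xi_i+\int_t^T\psi_i(Y_i,Z_i)\,ds-\int_t^TdK_i-\int_t^TZ_i\,dW, \tag{1}
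$$
$$
Y(t)\in D,\qquad \int_0^Tg_i(Y)\,dK_i=0. \tag{2}
$$

**Theorem** (Hu and Tang [1, Theorems 2.1 and 3.1]). *Assume (H1) and (H2).*

**(A)** *A solution exists.*

**(B)** *If (H3) also holds, the solution is unique.*

**(C)** *If (H3) also holds, $Y_i(t)$ is the least cost of an admissible switching strategy started in mode $i$ at time $t$. It is optimal to switch whenever a gap from the current mode to another mode vanishes.*

The definitions needed for (C) are given in Section 5. Part (A) allows cycles of zero cost, and then uniqueness can fail. For example, if $k$, $\psi$ and $\xi$ vanish, then $Y_i(t)=-c(T-t)$, $Z=0$, $K_i(t)=ct$ is a solution for every $c\ge0$.

### Previous proofs

Hu and Tang [1] use the penalized generators $\psi_i-n\sum_j(y_i-y_j-k_{ij})^+$. The approximate solutions may leave $D$. The core of their proof is Lemma 2.1, which they call "quite lengthy and delicate". It shows that the violation is $O(1/n)$ in $M^2$, by estimating each pair of components and closing these estimates against those for the solution itself. They deduce (B) from (C), remarking that a direct estimate of the difference of two solutions appears difficult.

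Hamadène and Zhang [2] independently treat more general generators and obstacles, under a condition excluding cycles of zero cost. They iterate scalar reflected BSDEs, identify the limit through Peng's monotonic limit theorem and smallest $g$-supermartingales, and then rule out jumps.

Chassagneux, Elie and Kharroubi [3] simplify and extend these results. They allow general Lipschitz coupling in $y$, using a contraction argument built on the uncoupled case and its switching representation. Chassagneux and Richou [4] treat general oblique reflection by exterior penalization, under Markovian or smoothness assumptions. Later work on switching systems, such as [5, 6], still obtains uniqueness from a control representation.

### What is new

The theorem is that of [1]. To my knowledge, the following proofs of (A) and (B) are new.

1. **Existence.** We replace the penalty by the generator (4) below. The triangle inequality keeps the approximate solutions in $D$, and on $D$ this generator is bounded by the original generators, uniformly in $n$. Thus there is no violation to estimate, and the key lemma of [1] is not needed. Nor do we need scalar reflected BSDEs, Snell envelopes or Peng's monotonic limit theorem. Cycles of zero cost require no separate treatment.

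2. **Uniqueness.** We compare two solutions directly. The argument uses no stopping times, strategies or auxiliary BSDEs.

Several ingredients have precedents. Approximations that respect a constraint are known for obstacle problems [7] and for projected differential equations [8]. The strong convergence of $Z^n$ in Step 4 follows Lepeltier and San Martín [9]. Choosing a maximizing index at which the constraint is inactive is a classical device for PDE switching systems; see [10]. The proof of (C) is the verification argument of [1], with a continuity argument from [2]. It is included for completeness and is not used for (A) or (B).

## 2. Tools

Besides basic stochastic calculus, we use two standard results.

**Pardoux–Peng theorem** [11]. A multidimensional BSDE has a unique solution in $S^2\times M^2$ if its terminal value is in $L^2$ and its predictable generator $F$ is uniformly Lipschitz in $(y,z)$, with $F(\cdot,0,0)\in M^2$.

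**Tanaka's formula** [12, Theorem VI.1.2]. If $\Gamma$ is a continuous semimartingale, then $d\Gamma^+=1_{\{\Gamma>0\}}d\Gamma+d\ell$, where $\ell$ is continuous and nondecreasing. In particular, a finite maximum of continuous semimartingales is a continuous semimartingale, and
$$
\Gamma\ge0\quad\Longrightarrow\quad \int_0^{\cdot}1_{\{\Gamma=0\}}\,d\Gamma\ \text{ is nondecreasing.} \tag{3}
$$

We also use the usual comparison argument, in the following form.

**Lemma.** *Let $X_1,\dots,X_q\in S^2$ be real processes with*
$$
dX_i=-b_i\,dt+V_i\,dW+dR_i,\qquad X_i(T)\le0,
$$
*where $b_i,V_i\in M^2$ and $R_i$ is adapted, càdlàg and nondecreasing. Suppose that, for a constant $C\ge 0$,*
$$
b_i\le C\big(\max_jX_j+|V_i|\big)\quad\text{on }\{X_i>0\}.
$$
*Then $X_i\le0$ for all $i$. The same holds on any interval $[t_0,T]$.*

*Proof.* Apply Itô's formula to $\varphi(x)=(x^+)^2$, which is allowed because $\varphi'$ is Lipschitz [13, Theorem IV.71]. Since $\varphi$ is nondecreasing, the contribution of $R_i$ to $d\varphi(X_i)$, jumps included, is nonnegative. The stochastic integral is a martingale because $X_i\in S^2$ and $V_i\in M^2$. Hence
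$$
E\varphi(X_i(t))\le E\int_t^T1_{\{X_i>0\}}\big(2X_ib_i-|V_i|^2\big)\,ds\le(2C+C^2)\int_t^T\sum_jE\varphi(X_j(s))\,ds.
$$
Sum over $i$ and apply Gronwall's inequality. ∎

## 3. Existence: proof of (A)

Replacing every $k_{ii}$ by $0$ preserves (H2) and does not change $D$, (1) or (2). So in this section we assume $k_{ii}=0$, that is, $g_{ii}=0$.

For integers $n\ge L$, and for $y\in\mathbb R^m$ and $z\in\mathbb R^d$, define
$$
\boxed{\,F^n_i(y,z)=\min_{j\in\Lambda}\big\{\psi_j(y_j,z)+n\,g_{ij}(y)\big\}.\,} \tag{4}
$$
The minimum includes $j=i$. In words, component $i$ may borrow the generator of any mode $j$, at a price of $n$ times the gap.

The function $F_i^n$ is Lipschitz in $(y,z)$, with constant $L$ in $z$. The Pardoux–Peng theorem gives $(Y^n,Z^n)\in S^2\times M^2$ such that
$$
Y^n_i(t)=\xi_i+\int_t^Tf^n_i\,ds-\int_t^TZ^n_i\,dW,\qquad f^n_i:=F^n_i(Y^n,Z^n_i). \tag{5}
$$

**Step 1: $Y^n$ stays in $D$.** By (H2), $g_{ij}\le g_{il}+g_{lj}$. Inserting this in (4) gives
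$$
F^n_i(y,z)\le F^n_l(y,z)+n\,g_{il}(y).
$$
Fix $i,l$, and put $X=Y^n_i-Y^n_l-k_{il}=-g_{il}(Y^n)$ and $V=Z^n_i-Z^n_l$. Then $X(T)\le0$ and
$$
f^n_i-f^n_l\le L|V|-nX.
$$
The Lemma, with $q=1$, gives $X\le0$.

**Step 2: $Y^n$ increases with $n$.** Put $X=Y^n-Y^{n+1}$ and $V=Z^n-Z^{n+1}$. The gaps of $Y^{n+1}$ are nonnegative, so $f_i^{n+1}\ge F^n_i(Y^{n+1},Z_i^{n+1})$. Since $n\ge L$,
$$
f^n_i-f^{n+1}_i\le\max_j\big\{L|X_j|+L|V_i|+n(X_j-X_i)\big\}\le 2n\max_jX_j^++L|V_i|-nX_i .
$$
The Lemma gives $Y^n_i\le Y^{n+1}_i$ for all $i$.

**Step 3: bounds.** Let
$$
h^n=\max_{i,j}|\psi_j(Y^n_j,Z^n_i)|\le\max_j|\psi_j(0,0)|+L\big(|Y^n|+|Z^n|\big).
$$
Since $g_{ij}(Y^n)\ge0$ and $g_{ii}=0$, definition (4) gives
$$
-h^n\le f^n_i\le\psi_i(Y^n_i,Z^n_i)\le h^n .
$$
Define the approximate reflection rate $\kappa^n_i=\psi_i(Y^n_i,Z^n_i)-f^n_i$, so that $0\le\kappa_i^n\le2h^n$. Where $\kappa^n_i>0$, the minimum in (4) is attained at some $j\ne i$, and then
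$$
n\,g_i(Y^n)\le n\,g_{ij}(Y^n)=f^n_i-\psi_j(Y^n_j,Z^n_i)\le2h^n.
$$
Therefore
$$
0\le g_i(Y^n)\,\kappa^n_i\le\frac{4(h^n)^2}{n}. \tag{6}
$$

Because $|f^n_i|\le h^n$, Itô's formula and Young's inequality give, with $C$ independent of $n$,
$$
\begin{aligned}
E|Y^n(t)|^2+E\int_t^T|Z^n|^2ds&=E|\xi|^2+2E\int_t^TY^n\cdot f^n\,ds\\
&\le C+C\,E\int_t^T|Y^n|^2ds+\tfrac12E\int_t^T|Z^n|^2ds .
\end{aligned}
$$
By Gronwall's inequality, $Y^n$ and $Z^n$ are bounded in $M^2$. Hence so are $h^n$, $f^n$ and $\kappa^n$.

**Step 4: the limit.** The sequence $Y^n$ is increasing and bounded in $M^2$, so it converges in $M^2$ to $Y=\sup_nY^n$. Itô's formula for $|Y^n-Y^p|^2$ gives
$$
\|Z^n-Z^p\|^2\le2\,\|Y^n-Y^p\|\,\|f^n-f^p\|\longrightarrow0\qquad(n,p\to\infty).
$$
So $Z^n$ converges in $M^2$ to some $Z$. Along a subsequence, $\kappa^n$ converges weakly in $M^2$ to some $\kappa$ with nonnegative components. Put $K(t)=\int_0^t\kappa\,ds$. This process is continuous and nondecreasing, and it belongs to $S^2$.

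Along this subsequence, $f_i^n=\psi_i(Y^n_i,Z^n_i)-\kappa^n_i$ converges weakly to $\psi_i(Y_i,Z_i)-\kappa_i$. By (5), for each $t$ the variable $Y^n_i(t)$ therefore converges weakly in $L^2(\Omega)$ to the right side of (1). It also increases to $Y_i(t)$, so the two limits agree almost surely.

The right side of (1) thus defines a continuous modification of $Y$, which we now call $Y$. It belongs to $S^2$ by Doob's inequality, and it stays in the closed set $D$ by Step 1.

Finally, $g_i(Y^n)\to g_i(Y)$ strongly and $\kappa^n_i\to\kappa_i$ weakly in $M^2$. By (6),
$$
E\int_0^Tg_i(Y)\,dK_i=\lim_nE\int_0^Tg_i(Y^n)\,\kappa^n_i\,dt=0.
$$
Since $g_i(Y)\ge0$, this proves (2). ∎

## 4. Uniqueness: proof of (B)

We use (H3) only through the following fact:
$$
y\in D,\quad i\ne j,\quad g_{ij}(y)=0\qquad\Longrightarrow\qquad g_j(y)>0. \tag{7}
$$
Indeed, for $l\ne j$ we have $g_{jl}(y)=g_{ij}(y)+g_{jl}(y)>g_{il}(y)\ge0$.

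Let $(Y,Z,K)$ and $(Y',Z',K')$ be solutions. Put $X_i=Y'_i-Y_i$ and $\bar X=\max_iX_i$.

At each $(t,\omega)$, *some index $i$ satisfies both $X_i=\bar X$ and $g_i(Y)>0$.* To see this, take any $i$ with $X_i=\bar X$. If $g_i(Y)=0$, choose $j\ne i$ with $g_{ij}(Y)=0$. Then
$$
X_j-X_i=g_{ij}(Y')-g_{ij}(Y)\ge0.
$$
So $X_j=\bar X$, and $g_j(Y)>0$ by (7).

Let $a(t)$ be the least such index. It is a Borel function of $(Y(t),Y'(t))$, so the process $a$ is predictable. By (2), and by (3) applied to $\bar X-X_i$,
$$
1_{\{a=i\}}\,dK_i=0,\qquad 1_{\{a=i\}}\,d(\bar X-X_i)\ge0 .
$$
Write $d\bar X=\sum_i1_{\{a=i\}}\big(dX_i+d(\bar X-X_i)\big)$ and use (1). This gives
$$
d\bar X=-b\,dt+V\,dW+dR,
$$
where
$$
V=Z'_a-Z_a,\qquad b=\psi_a(Y'_a,Z'_a)-\psi_a(Y_a,Z_a)\le L\big(|\bar X|+|V|\big),
$$
$$
dR=\sum_i1_{\{a=i\}}\big(dK'_i+d(\bar X-X_i)\big)\ge0 .
$$
Since $\bar X(T)=0$, the Lemma gives $\bar X\le0$, that is, $Y'_i\le Y_i$ for all $i$. By symmetry, $Y'=Y$. Equating the martingale parts in (1) gives $Z'=Z$, and then $K'=K$. ∎

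## 5. The switching representation: statement and proof of (C)

Fix $t\in[0,T]$ and $i\in\Lambda$. A *strategy* consists of stopping times $t=\theta_0\le\theta_1\le\dots\le T$ and $\mathcal F_{\theta_r}$-measurable modes $\alpha_r\in\Lambda$. We require that $\alpha_0=i$ and that $N=\inf\{r\ge1:\theta_r=T\}$ be finite almost surely.

The current mode is $a(s)=\alpha_r$ on $[\theta_r,\theta_{r+1})$, with $a(T)=\alpha_{N-1}$. The accumulated switching cost is
$$
A(s)=\sum_{1\le r<N}k_{\alpha_{r-1}\alpha_r}1_{\{\theta_r\le s\}}.
$$
The strategy is *admissible* if $A(T)\in L^2$. This condition is necessary for the equation
$$
U(s)=\xi_{a(T)}+A(T)-A(s)+\int_s^T\psi_{a}(U,V)\,du-\int_s^TV\,dW,\qquad s\in[t,T],
$$
to have a solution in $S^2\times M^2$. Under it there is a unique solution, by the Pardoux–Peng theorem applied to $U+A$. The *cost* of the strategy is $J(a)=U(t)+A(t)$, where $A(t)$ charges any switches made at the initial instant.

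Define $a^*$ recursively from $\theta_0=t$ and $\alpha_0=i$ by
$$
\theta_r=\inf\{s\ge\theta_{r-1}:g_{\alpha_{r-1}}(Y(s))=0\}\wedge T.
$$
On $\{\theta_r<T\}$, let $\alpha_r$ be any $\mathcal F_{\theta_r}$-measurable choice of $j\ne\alpha_{r-1}$ with $g_{\alpha_{r-1}j}(Y(\theta_r))=0$, for example the least. On $\{\theta_r=T\}$, put $\alpha_r=\alpha_{r-1}$.

**Precise form of (C).** *Every admissible strategy satisfies $Y_i(t)\le J(a)$. Moreover, $a^*$ is an admissible strategy and $Y_i(t)=J(a^*)$. Hence $Y_i(t)=\operatorname{ess\,inf}_aJ(a)$, taken over admissible strategies.*

*Proof.* For any strategy, put $Y^a(s)=Y_{a(s)}(s)$ and $Z^a(s)=Z_{a(s)}(s)$. These are dominated by $|Y|$ and $|Z|$, so they define elements of $S^2$ and $M^2$. Between switches they follow (1), and the $r$-th switch increases $Y^a+A$ by $g_{\alpha_{r-1}\alpha_r}(Y(\theta_r))$. Thus
$$
Y^a(s)+A(s)=Y_i(t)-\int_t^s\psi_a(Y^a,Z^a)\,du+\int_t^sZ^a\,dW+R(s), \tag{8}
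$$
where
$$
R(s)=\sum_j\int_t^s1_{\{a=j\}}\,dK_j+\sum_{1\le r<N}g_{\alpha_{r-1}\alpha_r}(Y(\theta_r))\,1_{\{\theta_r\le s\}}
$$
is nonnegative and nondecreasing.

If $a$ is admissible, the Lemma applies to $Y^a-U$ on $[t,T]$, because the terms $dA$ cancel and $\psi_a$ is Lipschitz. It gives $Y^a\le U$, so
$$
Y_i(t)=Y^a(t)+A(t)-R(t)\le J(a).
$$
If in addition $R\equiv0$, the Lemma also applies to $U-Y^a$, and equality holds.

Now consider $a^*$. Suppose that on some path $\theta_r<T$ for all $r$, and let $\tau=\lim_r\theta_r$. Some pair $(j,l)$ with $j\ne l$ equals $(\alpha_{r-1},\alpha_r)$ for infinitely many $r$. For these $r$,
$$
g_{jl}(Y(\theta_r))=0=g_l(Y(\theta_{r+1})).
$$
By continuity, $g_{jl}(Y(\tau))=0=g_l(Y(\tau))$, which contradicts (7). So $N<\infty$ almost surely.

By construction, $g_{a^*(s)}(Y(s))>0$ for $s\in[t,T)$, and every switch takes place at a zero gap. Together with (2) and the continuity of $K$, this gives $R\equiv0$. Then (8) at $s=T$ shows that $A(T)\in L^2$. Hence $a^*$ is admissible and $J(a^*)=Y_i(t)$. ∎
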